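\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pre}[theo]{Proposition}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Observation}

\newcommand{\MD}{\textsc{Metric Dimension}}
\newcommand{\PSI}{\textsc{Partitioned Subgraph Isomorphism}}
\newcommand{\OI}{\textsc{Opposed Intervals}}
\newcommand{\ent}{\mathsf{in}}
\newcommand{\ext}{\mathsf{out}}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defproblem}[3]{\par\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}#1\\
\textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\title{W[1]-hardness of metric dimension for graphs with few cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

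\begin{document}
\maketitle

\begin{abstract}
Given a connected graph $G$ with shortest path metric $D_G$, a set $S\subseteq V(G)$ is \emph{resolving} if the map
\[
v\longmapsto \big(D_G(\lambda,v)\big)_{\lambda\in S}
\]
is injective on $V(G)$. The \emph{feedback edge number} of $G$ is $\phi=|E(G)|-|V(G)|+1$, the number of edges that have to be deleted to turn $G$ into a tree.

The \MD{} problem asks whether $G$ has a resolving set with at most $\kappa$ vertices. It can be solved in time $n^{O(\phi)}$, and whether it is fixed parameter tractable in $\phi$ is a question that goes back to Eppstein (2015). We answer this question in the negative, unless FPT${}={}$W[1]. The problem is W[1]-hard for the combined parameter $t=\phi+\kappa$, even on graphs of maximum degree $3$ and pathwidth at most $13$. Under the Exponential Time Hypothesis it has no $f(t)\cdot n^{o(t/\log t)}$ time algorithm on these graphs. The known exponent $O(\phi)$ is therefore optimal up to a logarithmic factor.

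The proof follows shortest paths through small separators and describes each vertex by a vector of distance differences, as is done in FPT algorithms for low distortion embeddings. We use long cycles to make these vectors coincide at places that depend on the chosen set $S$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a connected graph and let $S$ be a set of its vertices, called \emph{landmarks}. Listing the distances from a vertex to the landmarks maps the metric space $(G,D_G)$ into $\mathbb{Z}^{S}$. If this map is injective, then an agent that moves in $G$ can tell where it is by measuring $|S|$ distances. The least size of such a set is the \emph{metric dimension} of $G$. It was introduced by Slater~\cite{Sla75} and by Harary and Melter~\cite{HM76}, and it is used in robot navigation and in locating the source of a signal in a network.

Computing the metric dimension is NP-hard in general and easy on trees (see Khuller et al.~\cite{KRR96}). D\'iaz et al.~\cite{DPSL17} showed that it is polynomial on outerplanar graphs and NP-hard on planar graphs. Hartung and Nichterlein~\cite{HN13} proved W[2]-hardness for the solution size $\kappa$, even when the maximum degree is $3$.

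\subsection{Metric dimension of low complexity graphs}

These results raise the question of how far a graph can be from a tree before the problem becomes hard. On the positive side, Belmonte et al.~\cite{BFGR17} gave a fixed parameter tractable (FPT) algorithm for the parameter treelength plus maximum degree. Eppstein~\cite{Epp15} gave one for the max leaf number, which is bounded exactly for subdivisions of graphs of bounded size. Chakraborty et al.~\cite{COS26} recently gave one for bag-connected pathwidth.

On the negative side, Bonnet and Purohit~\cite{BP21} proved W[1]-hardness for pathwidth, and Li and Pilipczuk~\cite{LP22} proved NP-hardness on graphs of pathwidth at most $24$. Galby et al.~\cite{GKMST23} proved W[1]-hardness for feedback vertex number plus pathwidth. More recently, Benoit~\cite{Ben26} proved NP-completeness for treewidth two, and Chakraborty et al.~\cite{COS26} proved it for planar graphs of bag-connected treewidth three.

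The feedback edge number $\phi$ lies between the two groups of parameters. It is bounded by a function of the max leaf number, and it is an upper bound on the feedback vertex number. None of the above theorems decides its status. Epstein et al.~\cite{ELW15} gave an $n^{O(\phi)}$ time algorithm, and whether $\phi$ can be removed from the exponent has been asked several times~\cite{Epp15,GKMST23}. For the closely related \textsc{Geodetic Set} problem, Kellerhals and Koana~\cite{KK22} showed that it can. To the best of our knowledge, the question for \MD{} has remained open.

\subsection{Our contributions}

We show that \MD{} is intractable for the feedback edge number. Throughout, $n$ is the number of vertices of the input graph.

\begin{itemize}
\item[(a)] \textbf{In Section~\ref{sec:md}, we prove that \MD{} is W[1]-hard parameterized by $t=\phi+\kappa$, on graphs of maximum degree $3$ and pathwidth at most $13$.} This settles the question above. It also shows that the problem is W[1]-hard for the solution size alone when both the degree and the pathwidth are absolute constants.

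\item[(b)] \textbf{On the same graphs, we rule out running time $f(t)\cdot n^{o(t/\log t)}$ for every computable $f$, unless the Exponential Time Hypothesis fails.} So the algorithm of Epstein et al.~\cite{ELW15} is optimal up to a logarithmic factor in the exponent. The same is true on these graphs for trying all sets of $\kappa$ vertices.
\end{itemize}

Our analysis resembles the work of Ghosh, Kolay and Mishra~\cite{GKM18} on low distortion embeddings into cycles, generalized theta graphs and graphs of bounded connected treewidth. They follow shortest paths through a small separator, and they describe a vertex by its \emph{type}, a truncated vector of differences of distances. (Types were introduced for trees by Fellows et al.~\cite{FFLLRS13}.) They also point out why long geodesic cycles obstruct such algorithms: a long cycle offers two routes of almost equal length that are otherwise unrelated.

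We use similar vectors, also called types, for the analysis, and we use long cycles to encode a hard problem. Our graph has $k$ movable landmarks $z_1,\dots,z_k$. To each $z_i$ belongs a long path that carries pendant paths of various lengths. The landmark $z_i$ can reach this path by a private route, while all other landmarks reach it through a shared network. There is exactly one vertex of the path at which $z_i$ arrives in step with the others, and moving $z_i$ moves this vertex. The pendant path attached there has type zero, so its distances to the landmarks do not reveal the index $i$. The $k$ selected pendant paths then behave like $k$ intervals on a common line, and they are resolved exactly when these intervals are disjoint. Two copies of this mechanism express the interval problem that we prove hard in Section~\ref{sec:intervals}. All constraints are stored in lengths, which is why the graph has only $8k$ independent cycles and constant pathwidth.

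Some ingredients are standard. Hardness through objects that consist of several intervals is due to Fellows et al.~\cite{FHRV09}. Enforcing equalities by opposite inequalities is a common device in W[1]-hardness proofs (see~\cite{CFK15}). Forcing landmarks by local symmetries appears in earlier reductions for \MD{}, such as~\cite{HN13,BP21}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General Notations}

We write $[t]$ for $\{1,\dots,t\}$. Graphs are simple, undirected and unweighted, and the length of a path is its number of edges. To \emph{join} two vertices by a path of length $\ell$ means to add such a path with $\ell-1$ new internal vertices. We use $\sigma\in\{0,1\}$ for a \emph{side}, and put $\bs=1-\sigma$. We use $\eps\in\{+,-\}$ for a \emph{direction}, and write $-\eps$ for the other direction.

\subsection{Path decompositions and pathwidth}

A \emph{path decomposition} of $G$ is a sequence of vertex sets, called bags, such that every vertex occurs in a non-empty run of consecutive bags and every edge has both ends in some bag. Its \emph{width} is the largest size of a bag minus one. The \emph{pathwidth} of $G$ is the least width of a path decomposition. Cycles have pathwidth $2$. A tree has pathwidth at most $2$ if it contains a path whose deletion leaves only paths.

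\subsection{Parameterized Complexity}

A problem with parameter $t$ is FPT if it can be solved in time $f(t)\cdot n^{O(1)}$ for a computable $f$. A W[1]-hard problem is not FPT unless FPT${}={}$W[1]. The Exponential Time Hypothesis (ETH) states that there is a $\delta>0$ such that \textsc{3-SAT} on $n$ variables cannot be solved in time $O(2^{\delta n})$. See~\cite{CFK15} for background. Our reduction starts from the following problem.

\defproblem{\PSI}{A pattern graph $F$ with $m\ge1$ edges and no isolated vertices, and a host graph $X$ whose vertex set is partitioned into classes $V_u$, $u\in V(F)$.}{Can one choose a vertex from each class so that, for every $uv\in E(F)$, the vertices chosen from $V_u$ and $V_v$ are adjacent in $X$?}

\begin{pre}[\cite{FHRV09}, {\cite[Corollary~6.3]{Mar10}}]\label{pre:psi}
\PSI{} is W[1]-hard parameterized by $m$. Unless ETH fails, it cannot be solved in time $f(m)\cdot|V(X)|^{o(m/\log m)}$ for any function $f$.
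\end{pre}

We assume that $X$ has an edge between $V_u$ and $V_v$ for every $uv\in E(F)$, since otherwise the answer is trivially no.

\subsection{Metric Dimension}

A vertex $\lambda$ \emph{resolves} two vertices $v,v'$ if $D_G(\lambda,v)\ne D_G(\lambda,v')$. A set $S$ resolves them if one of its members does.

\defproblem{\MD}{A connected graph $G$ and a positive integer $\kappa$.}{Is there a set of at most $\kappa$ vertices that resolves every pair of distinct vertices of $G$?}

We need two elementary facts.

\begin{obs}\label{obs:auto}
Let $\pi$ be an automorphism of $G$ other than the identity. Then every resolving set contains a vertex that is moved by $\pi$.
\end{obs}
\begin{proof}
Take $v$ with $\pi(v)\neq v$. A vertex fixed by $\pi$ has the same distance to $v$ and to $\pi(v)$.
\end{proof}

Given a set $S$, call a vertex \emph{pinned} if it lies on a shortest path between two members of $S$, and this is the only shortest path between them.

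\begin{obs}\label{obs:pinned}
The set $S$ resolves a pinned vertex from every other vertex.
\end{obs}
\begin{proof}
Let $v$ lie on the unique shortest path between $\lambda,\lambda'\in S$. A vertex $v'$ with the same distances to $\lambda$ and $\lambda'$ also lies on a shortest path between them, and at the same place. Hence $v'=v$.
\end{proof}

\section{\OI{} and chain systems}\label{sec:intervals}

In this section we prove hardness for the problem that our graphs will encode. Each of $k$ variables selects one interval on each of two lines. When the left end of one interval moves right, the left end of the other moves left.

\defproblem{\OI}{Integers $k,q\ge2$ and, for all $i\in[k]$ and $\sigma\in\{0,1\}$, an offset $H_i^\sigma\in\{0,\dots,(k-1)q\}$ and a table $L_i^\sigma:[q]\to\{0,\dots,2q\}$. For $x\in[q]$ these define the integer interval
\[
I_i^\sigma(x)=\{H_i^\sigma+x,\ \dots,\ H_i^\sigma+x+L_i^\sigma(x)\}.
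\]}{Are there $x_i^\sigma\in[q]$, with $x_i^0+x_i^1=q+1$ for all $i$, such that for each side $\sigma$ the intervals $I_1^\sigma(x_1^\sigma),\dots,I_k^\sigma(x_k^\sigma)$ are pairwise disjoint?}

We pass through systems of inequalities of a restricted shape.

\begin{defi}\label{defi:chain}
A \emph{chain system} has $k$ variables with domain $[q]$ and two sets of arcs on these variables, the \emph{upper} arcs and the \emph{lower} arcs. Each of the two sets forms a collection of vertex-disjoint directed paths. Every arc carries a table $g:[q]\to[q]$. An assignment $(x_i)$ \emph{satisfies} the system if
\begin{itemize}
\item[(i)] $x_j\le g(x_i)$ for every upper arc $(i,j)$ with table $g$, and
\item[(ii)] $x_j\ge g(x_i)$ for every lower arc $(i,j)$ with table $g$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:chain}
From an instance of \PSI{} one can compute in polynomial time a chain system with $k=6m$ and $q=|V(X)|^2$ that is satisfiable if and only if the instance is a yes-instance.
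\end{lem}
\begin{proof}
Identify $V(X)$ with a subset of $[q]$. For each $e=uv\in E(F)$, fix a surjection from $[q]$ onto the set of edges of $X$ between $V_u$ and $V_v$. Let $g_{e,u}(x)\in V_u$ and $g_{e,v}(x)\in V_v$ be the ends of the edge assigned to $x$.

For each $e$, create four variables $e_1,e_2,e_3,e_4$. Add the upper arcs $(e_1,e_2),(e_2,e_3)$ and the lower arcs $(e_1,e_4),(e_4,e_3)$, all with the identity table. These arcs say
\[
x_{e_1}\le x_{e_4}\le x_{e_3}\le x_{e_2}\le x_{e_1}.
\]
So they hold exactly when the four variables have a common value, which we denote by $x_e$. Order the two ends of $e$ arbitrarily as $u,v$, and put
\[
\mathsf{up}(e,u)=\mathsf{low}(e,u)=e_3,\qquad \mathsf{up}(e,v)=e_4,\qquad \mathsf{low}(e,v)=e_2.
\]

For each $u\in V(F)$, order the edges at $u$ cyclically. For each edge $e$ at $u$, with successor $e'$ in this order, create a variable $(u,e)$. Add a lower arc from $\mathsf{low}(e,u)$ to $(u,e)$ with table $g_{e,u}$. Add an upper arc from $\mathsf{up}(e',u)$ to $(u,e)$ with table $g_{e',u}$. These two arcs say
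\begin{equation}\label{eq:cyclic}
g_{e,u}(x_e)\le x_{(u,e)}\le g_{e',u}(x_{e'}).
\end{equation}

There are $4m+2m$ variables. Each variable $(u,e)$ has one incoming arc of each kind and no outgoing arc. The upper arcs form the paths $e_1\to e_2\to e_3\to\ast$ and $e_4\to\ast$, where $\ast$ stands for a variable of the form $(u,e')$. The lower arcs form the paths $e_1\to e_4\to e_3\to\ast$ and $e_2\to\ast$. So we have a chain system.

Because the order at $u$ is cyclic, the inequalities~\eqref{eq:cyclic} at $u$ can be met if and only if $g_{e,u}(x_e)$ is the same vertex for all edges $e$ at $u$. This holds at every $u$ exactly when the host edges selected by the values $x_e$ form a solution.
\end{proof}

\begin{theo}\label{theo:intervals}
From an instance of \PSI{} one can compute in polynomial time an equivalent instance of \OI{} with $k=6m$ and $q=|V(X)|^2$.
\end{theo}
\begin{proof}
Take the chain system of Lemma~\ref{lem:chain}, and substitute $x_i^1=x_i$ and $x_i^0=q+1-x_i$. Assign the lower arcs to side $1$ and the upper arcs to side $0$. An arc $(i,j)$ of side $\sigma$ with table $g$ now says $x_j^\sigma\ge\gamma(x_i^\sigma)$ for a table $\gamma:[q]\to[q]$. Here $\gamma=g$ on side $1$, and $\gamma(x)=q+1-g(q+1-x)$ on side $0$.

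Fix a side $\sigma$. List the variables so that each arc of this side goes from a variable to the next one in the list. Give the variables the offsets $0,q,\dots,(k-1)q$ in this order. If $i$ has an outgoing arc of side $\sigma$ with table $\gamma$, put
\[
L_i^\sigma(x)=q-x+\gamma(x)-1\in\{0,\dots,2q-2\}.
\]
Otherwise put $L_i^\sigma(x)=0$.

The interval of $i$ starts in $\{H_i^\sigma+1,\dots,H_i^\sigma+q\}$ and ends before $H_i^\sigma+2q$. Thus only intervals of consecutive variables can meet. Let $j$ follow $i$ in the list, so that the interval of $j$ starts later than that of $i$. If $(i,j)$ is not an arc, the interval of $i$ is a single point and the two intervals are disjoint. If $(i,j)$ is an arc, the interval of $i$ ends at $H_j^\sigma+\gamma(x_i^\sigma)-1$, while that of $j$ starts at $H_j^\sigma+x_j^\sigma$. They are disjoint if and only if $x_j^\sigma\ge\gamma(x_i^\sigma)$.
\end{proof}

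\section{\MD{} for graphs with few cycles}\label{sec:md}

In this section we fix an instance of \OI{} and build a graph $G$ that has a resolving set of size $k+4$ exactly when the instance has a solution. We first describe $G$ and bound its parameters. Then we compute the types of its vertices. Finally we determine which sets are resolving. We abbreviate $D_G$ to $D$.

\subsection{Construction of the graph}

Put
\[
Q=100kq,\qquad N_0=3Q,\qquad N_1=7Q.
\]
For $i\in[k]$ define the two \emph{ranks} $r_+(i)=i$ and $r_-(i)=k+1-i$.

\begin{defi}\label{defi:graph}
The graph $G$ consists of the following parts, for all $i\in[k]$, $\sigma\in\{0,1\}$ and $\eps\in\{+,-\}$.
\begin{itemize}
\item[(i)] Two vertices $a_i^0,a_i^1$ are joined by two paths of length $q+1$, called \emph{branches}. The resulting cycle is the \emph{selector} of $i$. For each $\sigma$ there are two further vertices $b_i^\sigma,c_i^\sigma$ and edges $a_i^\sigma b_i^\sigma$ and $b_i^\sigma c_i^\sigma$. The selector and these four vertices form the \emph{variable block} of $i$.

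\item[(ii)] The \emph{rail} $(\sigma,\eps)$ is a path of length $2kq$ that starts at a vertex $s^{\sigma\eps}$. Its vertex at distance $(2r_\eps(i)-1)q$ from the start is called $\ext_i^{\sigma\eps}$. Its vertex at distance $2r_\eps(i)q$ from the start is called $\ent_i^{\sigma\eps}$. The start has one further neighbour, which is adjacent to two leaves. These three vertices are a \emph{fork}. A rail and its fork form a \emph{rail block}.

\item[(iii)] There is a \emph{root edge} $\rho^+\rho^-$. The vertex $\rho^\eps$ is joined to $s^{\sigma\eps}$ by a path of length $Q$, called a \emph{link}.

\item[(iv)] The vertex $c_i^\sigma$ is joined to $\ent_i^{\sigma\eps}$ by a path of length $3Q+2r_\eps(i)q$, called a \emph{feeder}.

\item[(v)] A new vertex $o_i^\sigma$ is joined to $\ext_i^{\sigma\eps}$ by a path of length $N_\sigma-(2r_\eps(i)-1)q$, called the \emph{outlet} of direction $\eps$. It is also joined to $b_i^{\bs}$ by a path of length
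\[
\Lambda_i^\sigma=3Q+N_\sigma+q+2+2H_i^\sigma,
\]
called the \emph{spine}. For every $x\in[q]$, a pendant path of length $L_i^\sigma(x)$, called a \emph{leg}, is attached to the spine vertex at distance $H_i^\sigma+x$ from $o_i^\sigma$ along the spine.
\end{itemize}
The parts (i)--(iv) form the \emph{core}. The two outlets, the spine and the legs in (v) form a tree $A_i^\sigma$, called an \emph{arm}. The arm meets the core in its three \emph{ports} $\ext_i^{\sigma+}$, $\ext_i^{\sigma-}$ and $b_i^{\bs}$. Its other vertices are \emph{inner} vertices.
\end{defi}

Note that the feeders of side $\sigma$ and the spine of side $\sigma$ leave a variable block at opposite ends of the selector. The following bounds are immediate from the definition and from $k,q\geq2$.
\begin{itemize}
\item Every variable block and every rail block has diameter at most $3kq$.
\item Feeders have length between $3Q$ and $3Q+2kq$.
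\item Outlets of side $\sigma$ have length between $N_\sigma-2kq$ and $N_\sigma$.
\item Spines of side $\sigma$ have length between $3Q+N_\sigma$ and $3Q+N_\sigma+2kq$.
\item The legs of $A_i^\sigma$ are attached within distance $kq$ of $o_i^\sigma$.
\end{itemize}

\begin{lem}\label{lem:params}
The graph $G$ is connected and has $O(k^2q+kq^2)$ vertices. It has maximum degree $3$, feedback edge number $8k$ and pathwidth at most $13$.
\end{lem}
\begin{proof}
Connectivity, the size and the degrees can be read off from Definition~\ref{defi:graph}. The rail blocks, the links and the root edge form a tree. A variable block contains one cycle and is attached to this tree by four feeders, so it adds $4$ to the feedback edge number. Each of the $2k$ arms is a tree attached at three vertices, so it adds $2$. The total is $8k$.

For the pathwidth, define
\begin{align*}
Y_i&=\{\rho^-,b_i^0,b_i^1\}\cup\{\ent_i^{\sigma\eps},\ext_i^{\sigma\eps}:\text{all }\sigma,\eps\} &&(1\le i\le k),\\
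Y_i'&=\{\rho^-\}\cup\{\ent_i^{\sigma+},\ext_{i+1}^{\sigma+},\ext_i^{\sigma-},\ent_{i+1}^{\sigma-}:\text{all }\sigma\} &&(1\le i<k).
\end{align*}
Let $Y$ be the union of these sets. It is an independent set, and each of its vertices occurs in consecutive members of the sequence $Y_1,Y_1',Y_2,\dots,Y_k$. The components of $G-Y$ are as follows.
\begin{itemize}
\item The selector of $i$, the two paths formed by the feeders at $c_i^0$ and at $c_i^1$, the two arms of $i$ without their ports, and the rail segments between $\ext_i^{\sigma\eps}$ and $\ent_i^{\sigma\eps}$. Their neighbours lie in $Y_i$.
\item The rail segments between the marked vertices of $i$ and those of $i+1$. Their neighbours lie in $Y_i'$.
\item The tree containing $\rho^+$, whose neighbours lie in $Y_1$, and the two trees containing $s^{0-}$ and $s^{1-}$, whose neighbours lie in $Y_k$.
\end{itemize}
Each component is a cycle, or a tree in which the deletion of one path leaves only paths. So it has pathwidth at most $2$. Assign each component to the set named above. Replace each set of the sequence by the concatenated path decompositions of its components, with that set added to every bag. The result is a path decomposition of $G$ whose bags have at most $11+3$ vertices.
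\end{proof}

\subsection{Shortest paths and types}

We begin with the routes that shortest paths take in the core. The word \emph{block} refers to a variable block or a rail block.

\begin{lem}\label{lem:core}
Every shortest path of $G$ between two vertices of the core lies in the core. Moreover, the following hold.
\begin{itemize}
\item[(i)] A shortest path between two vertices of the same block stays in that block.
\item[(ii)] A shortest path from a vertex of a variable block to a vertex of a rail block uses the feeder between these blocks, and no other feeder or link. Its length is at least $3Q$ and less than $4Q$.
\item[(iii)] A shortest path between vertices of two different rail blocks uses their two links, and no other link or feeder. Its length is less than $3Q$.
\item[(iv)] Vertices of two different variable blocks are at distance at least $6Q$.
\end{itemize}
\end{lem}
\begin{proof}
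We first prove (i)--(iv) for shortest paths of the core itself. A path between vertices of blocks traverses completely every feeder or link that it enters. Contract every block and the root edge, and regard feeders and links as single edges. This gives a complete bipartite graph. One class consists of the four rail blocks, and the other consists of the root and the variable blocks.

A path that leaves a block and returns has length at least $Q>3kq$. This gives (i). In (ii), the direct route has length at most $3Q+8kq<4Q$. Every other route uses a feeder and at least two more feeders or links, so it has length at least $5Q$. In (iii), the route through the two links has length at most $2Q+1+6kq<3Q$, and every other route uses a feeder. In (iv), every route begins and ends with a feeder.

By (ii) and (iii), any two ports of an arm are at distance less than $4Q$ in the core. The path between them inside the arm contains two outlets or a spine, so its length exceeds $5Q$. Hence no shortest path of $G$ between vertices of the core passes through an arm.
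\end{proof}

\begin{defi}\label{defi:canonical}
A set $S\subseteq V(G)$ is \emph{canonical} if it consists of one leaf $f^{\sigma\eps}$ from each of the four forks and one vertex $z_i\notin\{a_i^0,a_i^1\}$ from each of the $k$ selectors. Its \emph{choice} is given by
\[
x_i^\sigma=D(z_i,a_i^{\bs}).
\]
We also put $p_i^\sigma=H_i^\sigma+x_i^\sigma$.
\end{defi}

A choice satisfies $x_i^\sigma\in[q]$ and $x_i^0+x_i^1=q+1$, and all such values arise from some canonical set. Also $1\le p_i^\sigma\le kq$.

\begin{obs}\label{obs:canonical}
Every resolving set of $G$ with at most $k+4$ vertices is canonical.
\end{obs}
\begin{proof}
Exchanging the two leaves of a fork is an automorphism, and so is exchanging the two branches of a selector. These $k+4$ automorphisms move pairwise disjoint sets of vertices. Apply Observation~\ref{obs:auto}.
\end{proof}

From now on $S$ is a canonical set, and its members are the landmarks. To compare their distances to the arms of side $\sigma$, we subtract the \emph{reference values}
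\[
w_\sigma(z_j)=x_j^{\bs}+2+3Q+N_\sigma,\qquad
w_\sigma(f^{\sigma\eps})=N_\sigma+2,\qquad
w_\sigma(f^{\bs\eps})=N_\sigma+2+2Q.
\]
Here $x_j^{\bs}+2=D(z_j,c_j^\sigma)$. The values $w_\sigma(z_1),\dots,w_\sigma(z_k)$ differ from each other by less than $q$.

\begin{defi}\label{defi:type}
Let $v$ be an inner vertex of $A_i^\sigma$.
\begin{itemize}
\item[(i)] Suppose that $v$ lies on the spine or on a leg. Its \emph{position} $p$ is the distance along the spine from $o_i^\sigma$ to $v$, or to the vertex where the leg of $v$ is attached. Its \emph{height} $h$ is its distance from the spine. Its \emph{level} is $\nu(v)=p+h$. In particular, $o_i^\sigma$ has position $0$ and level $0$.
\item[(ii)] Otherwise $v$ lies on an outlet, at some distance $d\ge1$ from $o_i^\sigma$ along it. We call $v$ an \emph{outlet vertex}, and its level is $\nu(v)=-d$.
\item[(iii)] The \emph{type} of $v$ is the function $\tau_v:S\to\mathbb{Z}$ given by
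\[
\tau_v(\lambda)=D(\lambda,v)-w_\sigma(\lambda)-\nu(v).
\]
\end{itemize}
\end{defi}

Thus two inner vertices of the same side and the same level are resolved by $S$ exactly when their types differ. The next lemma is the main computation of the paper.

\begin{lem}\label{lem:types}
Let $v$ be an inner vertex of $A_i^\sigma$.
\begin{itemize}
\item[(i)] Suppose that $v$ has position $p$. Then
\[
\tau_v(z_i)=2\min\{q,\ p_i^\sigma-p\}.
\]
For $j\ne i$ we have $\tau_v(z_j)\ge\min\{0,5Q-2p\}$. If $p\le Q$, then $\tau_v(\lambda)=0$ for every landmark $\lambda\ne z_i$.
\item[(ii)] Suppose that $v$ is an outlet vertex on the outlet of direction $\eps$. Then $\tau_v\ge0$, $\tau_v(f^{\sigma\eps})=0$ and $\tau_v(f^{\sigma,-\eps})>0$. For every $j\in[k]$ we have $\tau_v(z_j)\le4kq$, and $\tau_v(z_j)=0$ if and only if $r_\eps(j)<r_\eps(i)$.
\end{itemize}
\end{lem}
\begin{proof}
Write $A=A_i^\sigma$, and let $D_A$ be the distance in this tree. A shortest path from a landmark $\lambda$ to $v$ leaves the core for the last time at a port. So $D(\lambda,v)$ is the minimum of $D(\lambda,y)+D_A(y,v)$ over the three ports $y$. Define the \emph{delay} of $\lambda$ at $y$ as
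\[
D(\lambda,y)+D_A(y,o_i^\sigma)-w_\sigma(\lambda).
\]
Denote the delays at $\ext_i^{\sigma+}$, $\ext_i^{\sigma-}$ and $b_i^{\bs}$ by $e_+(\lambda)$, $e_-(\lambda)$ and $e_b(\lambda)$. If $v$ has position $p$, then
\begin{equation}\label{eq:spine}
\tau_v(\lambda)=\min\{e_+(\lambda),\ e_-(\lambda),\ e_b(\lambda)-2p\}.
\end{equation}
If $v$ lies on the outlet of direction $\eps$ and has level $-d<0$, then
\begin{equation}\label{eq:outlet}
\tau_v(\lambda)=\min\{e_\eps(\lambda),\ e_{-\eps}(\lambda)+2d,\ e_b(\lambda)+2d\}.
\end{equation}
We now compute the delays, using Lemma~\ref{lem:core}.

\medskip\noindent\textbf{Delays of $z_j$ at the rails.}
Put $r=r_\eps(j)$ and $r'=r_\eps(i)$. The shortest path from $z_j$ to $\ext_i^{\sigma\eps}$ goes to $c_j^\sigma$, follows the feeder to $\ent_j^{\sigma\eps}$, and continues along the rail. Therefore
\begin{align*}
e_\eps(z_j)&=(3Q+2rq)+|2r-2r'+1|\,q+\big(N_\sigma-(2r'-1)q\big)-3Q-N_\sigma\\
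&=2q\cdot\max\{0,\ 2r-2r'+1\}.
\end{align*}
This value lies between $0$ and $4kq$, and it is $0$ exactly when $r_\eps(j)<r_\eps(i)$. The two rank orders are opposite, so for $j\ne i$ one of $e_+(z_j),e_-(z_j)$ is $0$. For $j=i$ both equal $2q$.

\medskip\noindent\textbf{Delays of $z_j$ at $b_i^{\bs}$.}
We have $D(z_i,b_i^{\bs})=x_i^\sigma+1$. Since $x_i^\sigma+x_i^{\bs}=q+1$,
\[
e_b(z_i)=x_i^\sigma+1+\Lambda_i^\sigma-(x_i^{\bs}+2+3Q+N_\sigma)
=x_i^\sigma+(q+1-x_i^{\bs})+2H_i^\sigma=2p_i^\sigma.
\]
For $j\ne i$ we have $D(z_j,b_i^{\bs})\ge6Q$, and so $e_b(z_j)\ge6Q-q-2\ge5Q$.

\medskip\noindent\textbf{Delays of the fork leaves.}
A fork leaf $f$ reaches $\ext_i^{\sigma\eps}$ through $s^{\sigma\eps}$. The route from $s^{\sigma\eps}$ along the rail and the outlet to $o_i^\sigma$ has length exactly $N_\sigma$. Hence $e_\eps(f)=D(f,s^{\sigma\eps})+N_\sigma-w_\sigma(f)$, which gives
\[
e_\eps(f^{\sigma\eps})=0,\qquad e_\eps(f^{\sigma,-\eps})=2Q+1,\qquad
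e_\eps(f^{\bs\eps})=0,\qquad e_\eps(f^{\bs,-\eps})=1.
\]
Finally $D(f,b_i^{\bs})\ge3Q$, so
\[
e_b(f)\ge3Q+(3Q+N_\sigma)-(N_\sigma+2+2Q)\ge3Q.
\]

\medskip
All delays are non-negative. For every $\lambda\neq z_i$ we have found $\min\{e_+(\lambda),e_-(\lambda)\}=0$ and $e_b(\lambda)\ge 3Q$. Substituting the delays into~\eqref{eq:spine} gives (i). In~\eqref{eq:outlet} the last two terms are positive, so $\tau_v(\lambda)=0$ exactly when $e_\eps(\lambda)=0$. Together with $\tau_v(\lambda)\le e_\eps(\lambda)$, this gives (ii).
\end{proof}

\subsection{Resolving sets and disjoint intervals}

By Lemma~\ref{lem:types}, the vertices of position $p_i^\sigma$ in $A_i^\sigma$ have type zero. Their levels are exactly the elements of $I_i^\sigma(x_i^\sigma)$. We now show that these are the only vertices that a canonical set can fail to resolve.

\begin{lem}\label{lem:iff}
A canonical set $S$ is resolving if and only if its choice $(x_i^\sigma)$ is a solution of the \OI{} instance.
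\end{lem}
\begin{proof}
Suppose first that $I_i^\sigma(x_i^\sigma)$ and $I_j^\sigma(x_j^\sigma)$ share an integer $\nu$, for some $i\ne j$. Then $A_i^\sigma$ has a vertex of position $p_i^\sigma$ and level $\nu$, and $A_j^\sigma$ has a vertex of position $p_j^\sigma$ and level $\nu$. Both have type zero. So both are at distance $w_\sigma(\lambda)+\nu$ from every landmark $\lambda$, and $S$ is not resolving.

For the converse, assume that the choice is a solution. Say that $i\in[k]$ \emph{owns} a vertex $v$ if
\[
D(z_i,v)+Q<D(z_j,v)\qquad\text{for all }j\ne i.
\]
A vertex has at most one owner. Whether it has one, and which, is determined by its distances to $S$. We use four claims, whose proofs follow below.

\begin{cl}\label{cl:core}
The set $S$ resolves every vertex of the core from every other vertex of $G$.
\end{cl}

\begin{cl}\label{cl:owner}
Let $v$ be an inner vertex of $A_i^\sigma$. If $v$ has an owner, then the owner is $i$, and $v$ lies on the spine at a position greater than $kq$. If $v$ has no owner, then it is an outlet vertex or has position at most $Q$.
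\end{cl}

\begin{cl}\label{cl:owned}
The set $S$ resolves any two distinct inner vertices that have the same owner.
\end{cl}

\begin{cl}\label{cl:unowned}
The set $S$ resolves any two distinct inner vertices that have no owner.
\end{cl}

Suppose that two distinct vertices have the same distances to $S$. By Claim~\ref{cl:core}, both are inner vertices of arms. Either they have the same owner or neither has an owner. This contradicts Claim~\ref{cl:owned} or Claim~\ref{cl:unowned}.
\end{proof}

In the proofs of the claims we use the number
\[
\beta_i=D(f^{\sigma+},b_i^\sigma)=3Q+4iq+3,
\]
which does not depend on $\sigma$. By Lemma~\ref{lem:core}(ii), $D(f^{\sigma+},b_i^{\bs})=\beta_i+q+3$.

\begin{proof}[Proof of Claim~\ref{cl:core}]
By Lemma~\ref{lem:core}(ii), the shortest path from $f^{\sigma\eps}$ to $z_i$ is unique. It follows the rail to $\ent_i^{\sigma\eps}$, takes the feeder, passes $c_i^\sigma,b_i^\sigma,a_i^\sigma$, and ends along the branch that contains $z_i$. By Lemma~\ref{lem:core}(iii), the shortest path between leaves of two different forks is unique as well. The paths of the second kind cover the links and the root edge.

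Hence every vertex of the core is pinned, except for the four fork leaves outside $S$ and the internal vertices of the branches that contain no landmark. Call these branches \emph{free}. By Observation~\ref{obs:pinned}, only the exceptional vertices remain to be considered.

The second leaf of the fork of $f^{\sigma\eps}$ is at distance $2$ from $f^{\sigma\eps}$. The only other vertex at this distance is $s^{\sigma\eps}$, which is pinned.

Now let $v$ be the internal vertex of the free branch of selector $i$ at distance $y$ from $a_i^0$. Then $D(z_i,v)\le q+1$, and
\[
D(f^{0+},v)=\beta_i+1+y,\qquad D(f^{1+},v)=\beta_i+q+2-y.
\]
These two distances add up to $2\beta_i+q+3$. Let $v'\ne v$ have the same distances to $S$ as $v$. Then $v'$ is not pinned and is within distance $q+1$ of $z_i$. So it lies on the same free branch, or on a spine at some distance $d\in[q]$ from an end $b_i^\sigma$. In the first case $f^{0+}$ resolves $v$ and $v'$.

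In the second case, a path that reaches $v'$ through an outlet has length more than $5Q$, while $\beta_i+q+3+d<4Q$. Therefore $f^{0+}$ and $f^{1+}$ both reach $v'$ through $b_i^\sigma$. Their distances to $v'$ add up to $2\beta_i+q+3+2d$, so one of them resolves $v$ and $v'$. Both cases contradict the choice of $v'$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:owner}]
For all $j,l$, the differences $D(z_j,v)-D(z_l,v)$ and $\tau_v(z_j)-\tau_v(z_l)$ are within $q$ of each other. We apply Lemma~\ref{lem:types} in three cases.
\begin{itemize}
\item \textbf{Case 1 ($v$ is an outlet vertex, or has position $p\le kq$).} All values $\tau_v(z_j)$ lie between $-2kq$ and $4kq$. Since $6kq+q<Q$ and $k\ge2$, the vertex has no owner.
\item \textbf{Case 2 ($kq<p\le Q$).} We have $\tau_v(z_i)<0=\tau_v(z_j)$ for all $j\ne i$. So no $j\ne i$ owns $v$.
\item \textbf{Case 3 ($p>Q$).} For $j\ne i$,
\[
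\tau_v(z_j)-\tau_v(z_i)\ge\min\{2p,5Q\}-2p_i^\sigma\ge2Q-2kq>Q+q.
\]
So $i$ owns $v$.
\end{itemize}
No leg is attached at a position greater than $kq$, so in Cases 2 and 3 the vertex lies on the spine. The claim follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:owned}]
Let $i$ own $v$ and $v'$, and suppose that $z_i$ does not resolve them. By Claim~\ref{cl:owner}, each of them lies on the spine of $A_i^0$ or of $A_i^1$, at a position greater than $kq$. By Lemma~\ref{lem:types}(i), the distance from $z_i$ to a spine vertex of $A_i^\sigma$ at such a position $p$ is
\[
w_\sigma(z_i)+2p_i^\sigma-p=x_i^\sigma+1+(\Lambda_i^\sigma-p).
\]
This is strictly decreasing in $p$, so $v$ and $v'$ lie on different spines. Say that $v$ lies in $A_i^0$, at distance $d$ from $b_i^1$ along the spine, and $v'$ lies in $A_i^1$, at distance $d'$ from $b_i^0$. Then $x_i^0+d=x_i^1+d'$, and so $|d-d'|<q$. Also $d\le\Lambda_i^0\le6Q+2kq$.

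We show that $f=f^{1+}$ resolves the pair. On the one hand,
\[
D(f,v)\le\beta_i+d\le9Q+6kq+3<10Q.
\]
On the other hand, consider a shortest path from $f$ to $v'$ and the port at which it leaves the core for the last time. If this port is $b_i^0$, the path has length $\beta_i+q+3+d'>\beta_i+d$. Otherwise the path contains an outlet of side $1$ and $\Lambda_i^1-d'$ edges of the spine. Its length is then at least
\[
(7Q-2kq)+10Q-(6Q+3kq)>10Q.
\]
In both cases $D(f,v')>D(f,v)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:unowned}]
Let $v$ be an inner vertex of side $\sigma$ with no owner. By Claim~\ref{cl:owner} and Lemma~\ref{lem:types}, $\tau_v$ is non-negative on all fork leaves, and it vanishes on $f^{\sigma+}$ or on $f^{\sigma-}$. Hence
\[
\min_\eps D(f^{\sigma\eps},v)=N_\sigma+2+\nu(v),\qquad
\min_\eps D(f^{\bs\eps},v)\ge N_\sigma+2+2Q+\nu(v).
\]
So the distances from $v$ to $S$ determine its side, then its level, and then its type.

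Now let $v\in A_i^\sigma$ and $v'\in A_j^\sigma$ be inner vertices without owners that have the same level $\nu$ and the same type $\tau$. It is enough to show that $v=v'$.
\begin{itemize}
\item \textbf{Case 1 ($\nu<0$).} Both are outlet vertices. By Lemma~\ref{lem:types}(ii), both outlets have the unique direction $\eps$ with $\tau(f^{\sigma\eps})=0$. The number of indices $l$ with $\tau(z_l)=0$ equals both $r_\eps(i)-1$ and $r_\eps(j)-1$. So $i=j$. The two vertices lie on the same outlet and have the same level, so $v=v'$.

\item \textbf{Case 2 ($\nu\ge0$ and $i\ne j$).} Both vertices have positions at most $Q$. Lemma~\ref{lem:types}(i), applied to $v'$, gives $\tau(z_i)=0$. Applied to $v$, it then shows that $v$ has position $p_i^\sigma$. So $\nu\in I_i^\sigma(x_i^\sigma)$. By symmetry $\nu\in I_j^\sigma(x_j^\sigma)$. This is impossible, because the choice is a solution.

\item \textbf{Case 3 ($\nu\ge0$ and $i=j$).} Let $v$ and $v'$ have positions $p\le p'$. If $p=p'$, then the heights agree and $v=v'$. Suppose that $p<p'$. Then $v$ has positive height, so a leg is attached at position $p$. This gives $p\ge H_i^\sigma+1$, and hence $p_i^\sigma-p<q$. By Lemma~\ref{lem:types}(i),
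\[
\tau_v(z_i)=2(p_i^\sigma-p)>2(p_i^\sigma-p')=\tau_{v'}(z_i),
\]
a contradiction.\qedhere
\end{itemize}
\end{proof}

We can now state and prove the main result.

\begin{theo}\label{theo:main}
Consider \MD{} on graphs of maximum degree $3$ and pathwidth at most $13$. Let $t=\phi+\kappa$, where $\phi$ is the feedback edge number of the input graph and $\kappa$ is the solution size.
\begin{itemize}
\item[(i)] The problem is W[1]-hard parameterized by $t$.
\item[(ii)] Unless ETH fails, it cannot be solved in time $f(t)\cdot n^{o(t/\log t)}$ for any computable function $f$.
\end{itemize}
Both statements also hold with $\phi$ alone, or $\kappa$ alone, in place of $t$.
\end{theo}
\begin{proof}
Take an instance of \PSI{} with $m$ pattern edges. Apply Theorem~\ref{theo:intervals}, build the graph $G$ of Definition~\ref{defi:graph}, and put $\kappa=k+4$. This takes polynomial time. By Lemma~\ref{lem:params}, $G$ has maximum degree $3$ and pathwidth at most $13$, and
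\[
\phi=48m,\qquad \kappa=6m+4,\qquad n=O\big(m^2\,|V(X)|^4\big).
\]

If the \OI{} instance has a solution, take a canonical set with this choice. It has $\kappa$ vertices and is resolving by Lemma~\ref{lem:iff}. Conversely, a resolving set with at most $\kappa$ vertices is canonical by Observation~\ref{obs:canonical}, and its choice is a solution by Lemma~\ref{lem:iff}. So the reduction is correct.

Each of $\phi$, $\kappa$ and $t$ is $\Theta(m)$. An algorithm as in (ii) would therefore solve \PSI{} in time $f'(m)\cdot|V(X)|^{o(m/\log m)}$ for some function $f'$. All statements now follow from Proposition~\ref{pre:psi}.
\end{proof}

\paragraph*{A note on the legs and the long cycles}
Without its legs, $G$ is a subdivision of a graph with $O(k)$ vertices and edges, and the FPT algorithm of Eppstein~\cite{Epp15} applies. So attaching pendant paths to such a subdivision, at most one at each vertex, is enough to make the problem hard. Long geodesic cycles cannot be avoided either. A graph of bounded treewidth with no long geodesic cycle has bounded connected treewidth (see~\cite{GKM18}), and hence bounded treelength. If its degree is bounded too, the algorithm of Belmonte et al.~\cite{BFGR17} runs in polynomial time.

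\section{Conclusion}\label{sec:conclusion}

We have shown that \MD{} is W[1]-hard parameterized by the feedback edge number, even together with the solution size and on subcubic graphs of constant pathwidth. A logarithmic gap remains between our lower bound on the exponent and the $n^{O(\phi)}$ algorithm. Since our reduction is linear in the parameter, an $f(\phi)\cdot n^{o(\phi)}$ time algorithm would give an $f'(m)\cdot|V(X)|^{o(m)}$ time algorithm for \PSI{}.

Our graphs are not planar, so the reduction says nothing about the parameters $\phi$ and $\kappa$ on planar graphs. It also needs pendant paths of unbounded length. It would be interesting to know whether the problem is FPT when parameterized by $\phi$ together with the length of a longest pendant path.

\end{document}
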